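\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\hook}{\,\lrcorner\,}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title[Infinitesimal nearly K\"ahler deformations]{Infinitesimal Nearly K\"ahler Deformations via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu, Nagy and Semmelmann identified the infinitesimal deformations,
modulo diffeomorphisms, of a compact strictly nearly K\"ahler $6$-manifold
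with the co-closed primitive $(1,1)$-forms on which the Laplace operator
acts by $2\scal/5$. We give a short proof of their theorem, based on
Stokes' theorem and the Fredholm alternative. It involves no connection,
curvature, spinors or eigenvalue estimates, and the round sphere does not
have to be excluded.

\bigskip
\noindent
2020 {\it Mathematics Subject Classification}: Primary 53C10, 53C15, 58H15.

\medskip
\noindent{\it Keywords:} Gray manifolds, $\SU_3$ structures, infinitesimal
deformations, gauge fixing
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian structure $(g,J)$ is called nearly K\"ahler when the
covariant derivative of its fundamental form $\omega$ is totally
skew-symmetric. Compact non-K\"ahler examples of dimension $6$ are known as
{\em Gray manifolds}. They are Einstein with positive scalar curvature
\cite{gr}, which we normalize to $\scal=30$.

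A.~Moroianu, P.-A.~Nagy and U.~Semmelmann proved in \cite{mns} that the
infinitesimal deformations of a Gray manifold other than the round sphere
are parametrized by the space $E(12)$ of co-closed primitive $(1,1)$-forms
$\varphi$ with $\Delta\varphi=12\varphi$. The difficulty is to find, by
adding a Lie derivative, a representative of each deformation for which the
variation $\dot\omega$ is of type $(1,1)$. In \cite{mns} the variation of
the metric is placed in the Ebin slice. A series of identities relating
forms and symmetric tensors then gives eigenvalue equations for the
unwanted components, and these are ruled out by the Obata theorem and the
Bochner formula.

A second approach is due to L.~Foscolo \cite{fo}, who adapted a method of
J.~Nordstr\"om \cite{no}. He computes the components of $d$ and of its
adjoint on the various types of forms, determines the mapping properties of
a Dirac-type operator, and deduces a decomposition of $3$-forms and
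$4$-forms \cite[Prop.~3.22]{fo} which provides a slice, again away from the
round sphere. E.~Sol\'e-Farr\'e \cite{sf} uses the same decomposition to
recover the theorem from the Hessian of Hitchin's functional.

The aim of this note is to prove the theorem without these computations
(see Theorem~\ref{main}). We choose the representative whose unwanted
components have the smallest $L^2$ norm. The condition for a minimum says
that a certain vector field $Y$ preserves $\omega$, and Stokes' theorem,
applied to $Y$, shows that the minimum is zero. Of the operator used to fix
the gauge we compute only the principal symbol.

Several ingredients come from earlier work. Fixing the gauge through the
components of differential forms, rather than through the metric, is the
idea of \cite{no} and \cite{fo}, and our operator $D$ records the components
of $\Lie_X\psi^+$ which are computed in \cite[Prop.~3.6]{fo}. The integral
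in (\ref{stokes}) is N.~Hitchin's pairing of exact $3$-forms with exact
$4$-forms, and that formula is a linearized form of his moment map
interpretation of $\omega\wedge\psi^+$ \cite{hi}. Lemma~\ref{tangent}, the
real part of (\ref{scalar}) and Step~1 of the proof all have counterparts in
\cite{mns}, and are proved again here in complex notation. What is new is
the argument of Step~3, which replaces both the eigenvalue estimates and the
analysis of the Dirac-type operator.

\section{Algebraic preliminaries}

Consider $V=\mathbb{R}^6$ with its Euclidean metric $g$, which we use to
identify vectors and $1$-forms, and with the complex structure
$Je_{2k-1}=e_{2k}$. Put $\theta^k=e^{2k-1}+ie^{2k}$ and
$$\omega=g(J\cdot,\cdot)=e^{12}+e^{34}+e^{56},\qquad
\Psi=\psi^++i\psi^-=\theta^1\wedge\theta^2\wedge\theta^3 .$$
With $dv=e^{123456}$ we have
\begin{equation}\label{compat}
\omega\wedge\Psi=0,\qquad \omega^3=6\,dv,\qquad
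\overline\Psi\wedge\Psi=8i\,dv .
\end{equation}

A $2$-form $\sigma$ is {\em primitive} if $\sigma\wedge\omega^2=0$, and a
$3$-form $\Phi$ is primitive if $\Phi\wedge\omega=0$. Spaces of primitive
forms carry the subscript $0$. The wedge product with $\omega$ maps
$\Lambda^{(2,1)}$ onto $\Lambda^{(3,2)}=\omega^2\wedge\Lambda^{(1,0)}$, so
$\Lambda^{(2,1)}_0$ has complex dimension $9-3=6$.

We need three cases of the classical formula for the Hodge operator on
primitive forms (cf.\ \cite[Prop.~1.2.31]{hu}):
\begin{equation}\label{star}
\begin{cases}
*\sigma=\sigma\wedge\omega&\text{for }\sigma\in\Lambda^{(2,0)+(0,2)},\\
*\varphi=-\varphi\wedge\omega&\text{for }\varphi\in\Lambda^{(1,1)}_0,\\
*\Phi=i\Phi&\text{for }\Phi\in\Lambda^{(2,1)}_0 .
\end{cases}
\end{equation}
By irreducibility, they can be checked on $e^{35}-e^{46}$, $e^{12}-e^{34}$
and $\theta^1\wedge\theta^2\wedge\bar\theta^3$ respectively.

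The map $X\mapsto X\hook\psi^+$ is an isomorphism from $V$ onto the real
forms of type $(2,0)+(0,2)$, and $|X\hook\psi^+|^2=2|X|^2$. Thus a real
$2$-form has a unique expression $\sigma=\sigma^{(1,1)}+\xi\hook\psi^+$ with
$\xi\in V$, and the first line of (\ref{star}) gives
\begin{equation}\label{pair}
\sigma\wedge(X\hook\psi^+)\wedge\omega
=\langle\sigma,X\hook\psi^+\rangle\,dv=2\langle\xi,X\rangle\,dv,
\qquad\forall\ X\in V.
\end{equation}

\section{Variations of $\SU_3$ structures}

An $\SU_3$ structure on a $6$-manifold $M$ is a tuple of tensor fields
$G=(g,J,\omega,\psi^+,\psi^-)$ which is linearly equivalent at each point to
the model above. A $1$-form $\theta$ has type $(1,0)$ exactly when
$\theta\wedge\Psi=0$, so $\Psi$ determines $J$, and then
$g=\omega(\cdot,J\cdot)$. We may therefore identify $G$ with the pair
$(\omega,\Psi)$. A {\em variation} of $G$ is a pair of smooth forms
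$\gamma=(\dot\omega,\dot\Psi)$, with $\dot\Psi=\dot\psi^++i\dot\psi^-$,
which at each point $x$ is tangent to the $\GL(T_xM)$-orbit of
$(\omega,\Psi)$.

\begin{lemma}\label{tangent}
A real $2$-form $\dot\omega$ and a complex $3$-form $\dot\Psi$ define a
variation of $G$ if and only if, for some complex function $f$,
\begin{equation}\label{var}
\dot\Psi-f\Psi\in\Lambda^{(2,1)},\qquad
\dot\omega\wedge\Psi+\omega\wedge\dot\Psi=0,\qquad
\dot\omega\wedge\omega^2=4\re f\,dv .
\end{equation}
\end{lemma}

\begin{proof}
These conditions are necessary, being the derivatives of
$\Psi=\theta^1\wedge\theta^2\wedge\theta^3$, $\omega\wedge\Psi=0$ and
$4i\omega^3=3\overline\Psi\wedge\Psi$. At a given point, a solution of
(\ref{var}) is determined by $\dot\omega$ and $\im f$ up to an element of
$\Lambda^{(2,1)}_0$. The solutions thus form a space of real dimension at
most $15+1+12=28$, which is the dimension of the orbit
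$\GL_6(\mathbb{R})/\SU_3$.
\end{proof}

To each variation $\gamma$ we attach the vector field $\xi$ and the complex
function $f$ given by
\begin{equation}\label{xif}
\dot\omega=\dot\omega^{(1,1)}+\xi\hook\psi^+,\qquad
\dot\Psi^{(3,0)}=f\Psi .
\end{equation}
These are the components which we shall remove.

\section{Deformations of Gray structures}

\begin{definition}
An $\SU_3$ structure is called a {\em Gray structure} if
\begin{equation}\label{gray}
d\omega=3\psi^+,\qquad d\psi^-=-2\omega^2 .
\end{equation}
\end{definition}

This system describes the strictly nearly K\"ahler $6$-manifolds with
$\scal=30$ \cite{rc}. It implies $d\Psi=-2i\omega^2$.

From now on $G$ is a Gray structure on a compact manifold $M$ without
boundary. Let $\T$ be the space of variations of $G$ which solve the
linearization of (\ref{gray}):
\begin{equation}\label{lin}
d\dot\omega=3\dot\psi^+,\qquad d\dot\psi^-=-4\dot\omega\wedge\omega .
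\end{equation}
Since pull-backs of Gray structures by diffeomorphisms are Gray structures,
$\T$ contains the space $\chi^G(M)$ of all Lie derivatives
$\Lie_XG=(\Lie_X\omega,\Lie_X\Psi)$. As in \cite[Section~4]{mns}, the
{\em space of infinitesimal deformations} of $G$ is $\T/\chi^G(M)$.

We write $\delta=-*d*$ for the co-differential and $\lla\cdot,\cdot\rra$ for
the real $L^2$ product, complex functions being regarded as
$\mathbb{R}^2$-valued. The only analytic result needed is the following
standard one \cite[Section~4]{be}.

\medskip
\noindent(F) {\em Let $D:\Gamma(E_1)\to\Gamma(E_2)$ be a linear differential
operator with injective principal symbol between Euclidean vector bundles
over $M$. For every smooth section $s$ of $E_2$ there is a smooth section
$X_0$ of $E_1$ such that $s-DX_0$ is $L^2$-orthogonal to the image of $D$.}

\medskip
\noindent This is the Fredholm alternative for the self-adjoint elliptic
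equation $D^*DX_0=D^*s$, whose right-hand side is orthogonal to
$\ker D^*D=\ker D$.

\begin{theorem}\label{main}
For every Gray structure $G$ on a compact manifold $M$, the space
$\T/\chi^G(M)$ is isomorphic to the space $E(12)$ of real primitive
$(1,1)$-forms $\varphi$ satisfying $\delta\varphi=0$ and
$\Delta\varphi=12\varphi$.
\end{theorem}

We use three facts about the components (\ref{xif}), which are verified at
the end of the section.

\begin{lemma}\label{facts}
{\rm (a)} For every $\gamma\in\T$ and every vector field $X$,
\begin{equation}\label{stokes}
\int_M\dot\omega\wedge\Lie_X\omega\wedge\omega=6\lla\xi,X\rra .
\end{equation}

{\rm (b)} There is a real-linear differential operator $B$ from vector
fields to complex functions such that $f=B\xi$ for every $\gamma\in\T$.

{\rm (c)} The first order operator $D$ which sends a vector field $X$ to the
components $(\xi,f)$ of $\Lie_XG$ has injective principal symbol.
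\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\N=\{\gamma\in\T\mid\xi=0\}$. We show that $\N\cong E(12)$ and that
$\T=\N\oplus\chi^G(M)$.

\medskip
\noindent{\em Step 1. The map $\gamma\mapsto\dot\omega$ is an isomorphism
from $\N$ onto $E(12)$.}

If $\gamma\in\N$, then $f=0$ by (b). Moreover, the wedge product of a
$(1,1)$-form with $\Psi$ vanishes. Lemma~\ref{tangent} therefore shows that
$\N$ consists exactly of the solutions $(\varphi,\Phi)$ of (\ref{lin}) in
which $\varphi$ is a real primitive $(1,1)$-form and $\Phi$ is a primitive
$(2,1)$-form.

Take forms $\varphi,\Phi$ of these types which satisfy the first equation of
(\ref{lin}), $d\varphi=3\re\Phi$. Then $\Phi=\frac23(d\varphi)^{(2,1)}$ is
determined by $\varphi$. By (\ref{star}) we have
$*\varphi=-\varphi\wedge\omega$ and $*\re\Phi=-\im\Phi$, whence
\begin{gather*}
\delta\varphi=*d(\varphi\wedge\omega)
=3*(\re\Phi\wedge\omega+\varphi\wedge\psi^+)=0,\\
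\Delta\varphi-12\varphi=\delta d\varphi-12\varphi
=3*(d\im\Phi+4\varphi\wedge\omega).
\end{gather*}
So the second equation of (\ref{lin}) holds if and only if
$\varphi\in E(12)$. In particular $\N$ maps injectively into $E(12)$.

Conversely, if $\varphi\in E(12)$, then
$$d\varphi\wedge\Psi=d(\varphi\wedge\Psi)+2i\varphi\wedge\omega^2=0,\qquad
d\varphi\wedge\omega=d(\varphi\wedge\omega)=-d*\varphi=0 .$$
Thus the real form $d\varphi$ is primitive of type $(2,1)+(1,2)$, so it
equals $3\re\Phi$ for a primitive $(2,1)$-form $\Phi$. By the above,
$(\varphi,\Phi)\in\N$.

\medskip
\noindent{\em Step 2. $\N\cap\chi^G(M)=0$.}

If $\Lie_YG\in\N$, then $\varphi=\Lie_Y\omega$ is primitive of type $(1,1)$,
and
$$\|\varphi\|^2\stackrel{(\ref{star})}{=}
-\int_M\varphi\wedge\Lie_Y\omega\wedge\omega\stackrel{(\ref{stokes})}{=}0 .$$
Hence $\Lie_YG=0$ by Step 1.

\medskip
\noindent{\em Step 3. $\T=\N+\chi^G(M)$.}

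Denote by $PX$ the component $\xi$ of $\Lie_XG$, so that $DX=(PX,BPX)$ by
(b). The operator $P$ is symmetric, because (\ref{stokes}) gives
$$6\lla PX,X'\rra=\int_M\Lie_X\omega\wedge\Lie_{X'}\omega\wedge\omega .$$

Let $\gamma\in\T$. By (c) and (F), after subtracting some $\Lie_{X_0}G$ from
$\gamma$ we may assume that its components $(\xi,f)$ are orthogonal to the
image of $D$. Consider the vector field
$$Y:=\xi+B^*f,$$
where $B^*$ is the formal adjoint of $B$. For every vector field $X$ we have
$$\lla PY,X\rra=\lla Y,PX\rra=\lla\xi,PX\rra+\lla f,BPX\rra=0 .$$
So $PY=0$, that is, $\Lie_YG\in\N$, and Step 2 yields $\Lie_Y\omega=0$.
Applying (\ref{stokes}) to $\gamma$ and $Y$, we obtain
$$0=\lla\xi,Y\rra=\|\xi\|^2+\lla B\xi,f\rra=\|\xi\|^2+\|f\|^2 .$$
Therefore $\gamma\in\N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{facts}]
(a) Cartan's formula and (\ref{gray}) give
$\Lie_X\omega=d(X\hook\omega)+3X\hook\psi^+$. The form
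$\dot\omega\wedge\omega$ is closed by (\ref{lin}), so by Stokes' theorem the
first summand does not contribute to the integral. The second contributes
$6\lla\xi,X\rra$ by (\ref{pair}).

(b) For reasons of type, $\dot\omega\wedge\Psi=(\xi\hook\psi^+)\wedge\Psi$
and
$\dot\psi^+\wedge\Psi=\frac12\bar f\,\overline\Psi\wedge\Psi=4i\bar f\,dv$.
Using (\ref{lin}) and (\ref{var}) we get
\begin{equation}\label{scalar}
d\big((\xi\hook\psi^+)\wedge\Psi\big)
=3\dot\psi^+\wedge\Psi-2i\,\dot\omega\wedge\omega^2
=(12\im f+4i\re f)\,dv .
\end{equation}
The real and imaginary parts of this identity express $\im f$ and $\re f$ as
first order operators applied to $\xi$.

(c) By Cartan's formula, the symbol of $X\mapsto\Lie_XG$ at a covector
$v\ne0$ is
$$X\mapsto\big(v\wedge JX,\ v\wedge(X\hook\Psi)\big).$$
Suppose that the components $\xi$ and $f$ of this pair vanish. Contracting
$v^{(1,0)}\wedge\Psi=0$ with $X$ gives
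$v^{(1,0)}\wedge(X\hook\Psi)=v^{(1,0)}(X)\Psi$, so $f=0$ means that
$v(X)=v(JX)=0$. The condition $\xi=0$ means that $v\wedge JX$ is
$J$-invariant. Consequently
$$|v|^2|X|^2=(v\wedge JX)(v,JX)=(v\wedge JX)(Jv,-X)=0,$$
and $X=0$.
\end{proof}

\section{Concluding remarks}

The isomorphism of Theorem~\ref{main} can be described without fixing a
gauge. The forms $\Lie_X\omega=d(X\hook\omega)+3X\hook\psi^+$ are
$L^2$-orthogonal to all co-closed $(1,1)$-forms. Since
$\T=\N\oplus\chi^G(M)$, the class of any $\gamma\in\T$ is therefore sent to
the $L^2$-orthogonal projection of $\dot\omega$ onto $E(12)$. If the metric
is multiplied by a constant, then $\Delta$ and $\scal$ change by the same
factor, so for an arbitrary normalization the eigenvalue $12$ becomes
$2\scal/5$.

The round sphere is treated separately in \cite[Section~5]{mns}, where a
$7$-dimensional space of solutions of (\ref{lin}) with $\dot g=0$ is found.
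This is compatible with Theorem~\ref{main}. Those solutions are tangent to
the family $\SO_7/G_2$ of Gray structures inducing the round metric, so they
are Lie derivatives of $G$ along Killing vector fields. They remain visible
when the gauge is fixed by a condition on $\dot g$ alone, but they are zero
in the quotient $\T/\chi^G(M)$.

\end{document}
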